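\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\setlist[enumerate,2]{label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}

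\begin{document}

\title{Fixed Points and Pathwise Proofs for\\ Martingale Inequalities in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beiglb\"ock and Nutz showed that the optimal constant in a martingale inequality is given by the minimal fixed point of a concave envelope operator. Their theorem covers simple martingales, and general ones in finite dimension. We remove the restriction on the dimension for real-valued measurable functionals. In a separable Banach space, every such inequality with Borel data follows from a pathwise one with a Borel integrand and the same constant. For martingales whose increments are confined to a closed convex set, we determine exactly when each of these two statements is true. We also find the optimal number of paths in the martingale version of Tchakaloff's theorem.
\end{abstract}

\section{Introduction}\label{se:intro}

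Many geometric properties of a Banach space are expressed by martingale inequalities, and since the work of Burkholder such inequalities have been studied through special concave functions; see \cite{Burkholder.91, Osekowski.12}. We ask how far this reduction to deterministic inequalities is a general principle, valid in any dimension and without continuity assumptions.

As an example, consider Doob's weak-type inequality $P(M_T^*\geq1)\leq E|M_T|$ for the running maximum $M_T^*=\max_{t\leq T}|M_t|$. With $Z=(M,M^*)$, the discontinuous function $f(x,y)=\mathbf{1}_{y\geq1}-|x|$ and $a=0$, it reads
\begin{equation}\label{eq:ineq}
  E[f(Z_T)]\leq a .
\end{equation}
In general, $M$ takes values in a Banach space $\X$, and the state $Z$ evolves in a set $\Z$ according to $Z_0=z_0$ and $Z_{t}=\phi(Z_{t-1},M_{t}-M_{t-1})$, where $\phi(z,0)=z$. Beiglb\"ock and Nutz~\cite{BN} introduced the operator
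\[
  Ag(z)=g(\phi(z,\cdot))^\sharp(0),
\]
where $\sharp$ denotes the concave envelope. Their main theorem states that $A^\infty f=\lim_n A^nf$ is the smallest fixed point of $A$ above $f$, and that $A^\infty f(z_0)$ is the best constant in~\eqref{eq:ineq} over all horizons and all \emph{simple} (finitely valued) martingales. For merely measurable $f$, they pass to general martingales when $\X=\R^n$, by a martingale version of Tchakaloff's theorem. That tool is not available in infinite dimension.

We show that for real-valued measurable $f$, the constant $A^\infty f(z_0)$ is nevertheless optimal for \emph{all} martingales in \emph{every} Banach space (Theorem~\ref{th:main}). The reason is that the concave envelopes in question automatically have continuous supergradients. If $\X$ is separable and the data are Borel, we moreover obtain a Borel map $\xi:\Z\to\X^*$ such that
\begin{equation}\label{eq:pathwise}
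  f(Z_T)\leq A^\infty f(z_0)+\sum_{t=1}^T\br{\xi(Z_{t-1}),M_t-M_{t-1}}
\end{equation}
along every path and for every $T$ (Theorem~\ref{th:borel}), although $A^\infty f$ itself need not be Borel.

Inequalities for a restricted class of martingales are encoded in~\cite{BN} by allowing $f$ to take the value $-\infty$, and one would like to have the fixed point theorem in that generality. This is false in every infinite-dimensional Banach space, even if $A$ is replaced by another operator (Proposition~\ref{pr:noFP}). However, we can locate the exact boundary when the increments are confined to a closed convex set $C\ni0$ in a separable space. Let $\bL$ be the linear span of $C\cap(-C)$. The fixed point theorem holds for all Borel inequalities with this constraint if and only if all centered laws on $C$ are carried by $\bL$ and no continuous linear map $\X\to\R^\N$ sends $\bL$ onto $\ell^\infty$ (Theorem~\ref{th:constraint}). All these inequalities have pathwise proofs if and only if the cone generated by $C$ is a closed subspace (Theorem~\ref{th:constraintPath}). For instance, the fixed point theorem holds for increments in a compact ellipsoid of $\ell^2$ and fails for increments in the Hilbert cube. The positive results also cover martingale transforms and differential subordination, but we do not classify arbitrary nonconvex constraints.

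Finally, we return to $\X=\R^n$. It is shown in~\cite{BN} that $k$ expectations of a martingale can be matched by a simple martingale with at most $(n+k+1)^T$ paths. We prove that the optimal bound is $(n+k+1)(n+1)^{T-1}$ (Theorem~\ref{th:tchakaloff}).

Pathwise inequalities like~\eqref{eq:pathwise} are known in robust finance as superhedges; see \cite{Acciaio, BS} for examples. For $\X=\R^n$, general existence results with universally measurable integrands are given in \cite{BouchardNutz, BN}, whereas in infinite dimension the existence of supergradients is a hypothesis in \cite[Lemma~3.7]{BN}. A related correspondence is used in online learning~\cite{FRS}. Our construction of a Borel integrand rests on two earlier ideas. Borel majorants of analytic value functions belong to the theory of gambling houses; cf.\ Dellacherie~\cite{Dellacherie}. The Borel selection of a dominating linear functional, one coordinate at a time, is due to Clerico~\cite{Clerico} in finite dimension. He leaves the infinite-dimensional case open, and Lemma~\ref{le:selection} settles it for continuous functionals on separable Banach spaces.

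A second body of related work concerns Jensen's inequality without semicontinuity. Its failure in infinite dimension is well known; see Perlman~\cite{Perlman} and, recently, Bect and Zhu~\cite{BectZhu}. On the positive side, our use of random signs adapts the classical proof that measurable linear or convex functions are continuous; see \cite{Christensen, FS}. The connection between barycentric formulas and $\ell^1$-sequences was discovered by Haydon~\cite{Haydon} for the unit ball of a dual space, and it is the model for Theorem~\ref{th:constraint}. Testing a convex set by the closed convex hulls of its compact subsets goes back to Fremlin and Pryce~\cite{FP}.

Section~\ref{se:banach} extends the fixed point theorem to Banach spaces, and Section~\ref{se:borel} constructs the Borel integrand. Restricted classes of martingales are treated in Section~\ref{se:restricted} and illustrated in Section~\ref{se:examples}. The optimal bound in Tchakaloff's theorem is derived in Section~\ref{se:tchakaloff}.

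\section{Martingale Inequalities in Banach Spaces}\label{se:banach}

Let $(\X,|\cdot|)$ be a real Banach space, $\Z$ a nonempty set and $\phi:\Z\times\X\to\Z$ a function with $\phi(z,0)=z$. We write $\Rb=[-\infty,\infty]$ and $\mu[g]=\int g\,d\mu$, with the convention $\infty-\infty=-\infty$. A \emph{centered law} is a Radon probability measure on $\X$ with finite first moment and barycenter zero. ``Universally measurable'' means measurable for the completion of every Radon probability measure. All martingales are Bochner integrable and may be defined on any filtered probability space.

We use the following facts from \cite[Lemmas~2.2, 3.1, 3.2 and Theorem~3.3]{BN}. The smallest concave majorant of $g:\X\to\Rb$ is
\begin{equation}\label{eq:envelope}
  g^\sharp(x)=\sup\{\nu[g]:\ \nu\text{ is a finitely supported law with barycenter }x\}.
\end{equation}
The operator $A$ is monotone, satisfies $Ag\geq g$ and commutes with increasing limits. For any $f:\Z\to\Rb$, the supremum of $E[f(Z_T)]$ over the simple martingales is $A^Tf(z_0)$, and $A^\infty f=\sup_T A^Tf$ is the smallest fixed point of $A$ above~$f$.

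Call $f$ \emph{measurable} if for all $z_0$ and $T$, $f(Z_T)$ is a universally measurable function of the increments $(d_1,\dots,d_T)\in\X^T$. In that case, the optimal constants for general martingales are
\[
  V_Tf(z_0):=\sup_M E[f(Z_T)],\qquad Vf:=\sup_T V_Tf,
\]
where $M$ ranges over all $\X$-valued martingales.

\begin{theorem}\label{th:main}
  Let $\X$ be any Banach space and let $f:\Z\to(-\infty,\infty]$ be measurable. Then $V_Tf=A^Tf$ for all $T$, so that $Vf$ is the smallest fixed point of $A$ above $f$. Moreover, if $v\geq f$ is any fixed point of $A$, then for each $z\in\Z$ there is $\xi(z)\in\X^*$ such that
  \begin{equation}\label{eq:gradient}
    v(\phi(z,d))\leq v(z)+\br{\xi(z),d},\quad d\in\X.
  \end{equation}
\end{theorem}

In particular, such an inequality holds in $\X$ as soon as it holds, with one constant, for all martingales with increments in a finite-dimensional subspace. No measurability is required of $v$ or of $A^Tf$. We begin the proof with the existence of supergradients.

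\begin{lemma}\label{le:supergradient}
  Let $h:\X\to\Rb$ be concave with $h(0)\in\R$. Suppose that $\X$ is covered by universally measurable sets $B_1,B_2,\dots$ such that $h(d/m)\geq-m$ for $d\in B_m$. Then $h\leq h(0)+\xi$ for some $\xi\in\X^*$.
\end{lemma}

\begin{proof}
  The convex set $\{h>-\infty\}$ absorbs every vector. As $h(0)$ is finite, concavity shows that $h<\infty$ and that the directional derivative of $h$ at the origin is a finite, superlinear majorant of $h-h(0)$. The algebraic Hahn--Banach theorem yields a linear functional $\ell\geq h-h(0)$. It is bounded from below on each $B_m$.

  Suppose that $\ell$ is discontinuous, and choose $x_j$ with $|x_j|\leq2^{-j}$ and $\ell(x_j)\to\infty$. Let $S=\sum_j\eps_jx_j$, where the $\eps_j$ are independent symmetric signs. The law of $S$ has compact support, so there is a finite union $B$ of the sets $B_m$ with $P(S\in B)>3/4$. Choose $c$ such that $\ell\geq-c$ on $B$. Given $j$, let $S'=S-2\eps_jx_j$. The four variables $\pm S,\pm S'$ have the same law, so they all belong to $B$ with positive probability. On that event,
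  \[
    2|\ell(x_j)|=|\ell(S)-\ell(S')|\leq2c .
  \]
  Since $c$ does not depend on $j$, this is a contradiction.
\end{proof}

Let us say that $g:\X\to\Rb$ has the \emph{Jensen property} if $\mu[\psi]\leq g^\sharp(0)$ whenever $\mu$ is a centered law and $\psi$ is a $\mu$-integrable Borel function with $\psi\leq g$ outside a $\mu$-nullset.

\begin{lemma}\label{le:induction}
  Let $f:\Z\to\Rb$ be measurable. If $A^sf(\phi(z,\cdot))$ has the Jensen property for all $s\geq0$ and $z\in\Z$, then $V_Tf=A^Tf$ for all $T$.
\end{lemma}

\begin{proof}
  Simple martingales give $V_Tf\geq A^Tf$. Conversely, let $M$ be a martingale with $E[f(Z_T)]>-\infty$. Its increments lie a.s.\ in a separable closed subspace, so their joint law disintegrates into Borel kernels $\mu_t(d_1,\dots,d_{t-1};\cdot)$, which are centered for almost all $(d_1,\dots,d_{t-1})$. Fix $m\in\N$ and let $\psi_T(d_1,\dots,d_T)$ be a real-valued Borel version of the integrable function $f(Z_T)\wedge m$. Define $\psi_{t-1}$ by integrating the last variable of $\psi_t$ under $\mu_t$, with the value zero on the nullset where the integral does not converge.

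  We claim that $\psi_t\leq A^{T-t}f(Z_t)$ outside a Borel nullset $N_t$. This is clear for $t=T$. Suppose that it holds for $t$. For almost all $(d_1,\dots,d_{t-1})$, the law $\mu_t$ is centered, integrates $\psi_t$ and does not charge the section of $N_t$. The Jensen property then gives
  \[
    \psi_{t-1}\leq [A^{T-t}f(\phi(Z_{t-1},\cdot))]^\sharp(0)=A^{T-t+1}f(Z_{t-1}),
  \]
  which is the claim for $t-1$. At $t=0$ we obtain $E[f(Z_T)\wedge m]\leq A^Tf(z_0)$, and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Let $v\geq f$ be any function and $z\in\Z$. We show that
  \begin{equation}\label{eq:oneStep}
    v(\phi(z,\cdot))\leq Av(z)+\xi\quad\text{for some }\xi\in\X^*.
  \end{equation}
  This is trivial if $Av(z)=\infty$. Otherwise, $h=v(\phi(z,\cdot))^\sharp$ is finite at the origin. The sets $B_m=\{d:\ f(\phi(z,d))\wedge h(0)\geq-m\}$ are universally measurable and cover $\X$, and $h(d/m)\geq h(d)\wedge h(0)\geq -m$ on $B_m$. Hence \eqref{eq:oneStep} follows from Lemma~\ref{le:supergradient}. For a fixed point $v$, it is~\eqref{eq:gradient}. For $v=A^sf$, it implies the Jensen property because $\mu[\xi]=0$ for every centered law $\mu$, and Lemma~\ref{le:induction} applies.
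\end{proof}

\section{Borel Fixed Points and Pathwise Inequalities}\label{se:borel}

In this section and the next, $\X$ is separable. We call $(\phi,f)$ a \emph{Borel pair} if $\Z$ is a standard Borel space and $\phi$ and $f:\Z\to\Rb$ are Borel. A map $\xi:\Z\to\X^*$ is called Borel if $z\mapsto\br{\xi(z),d}$ is Borel for all $d$; the pairing is then jointly Borel in $(z,d)$.

\begin{theorem}\label{th:borel}
  Let $(\phi,f)$ be a Borel pair with $f>-\infty$, let $z_0\in\Z$ and $a\in\R$. The following are equivalent:
  \begin{enumerate}
    \item $E[f(Z_T)]\leq a$ for all $T$ and all simple martingales.
    \item $E[f(Z_T)]\leq a$ for all $T$ and all martingales.
    \item There are Borel maps $v:\Z\to\Rb$ and $\xi:\Z\to\X^*$ such that $v\geq f$, $v(z_0)\leq a$ and \eqref{eq:gradient} holds for all $z\in\Z$.
  \end{enumerate}
\end{theorem}

Iterating~\eqref{eq:gradient} gives $f(Z_T)\leq a+\sum_{t\leq T}\br{\xi(Z_{t-1}),d_t}$ for every sequence of increments. For the optimal $a$, this is~\eqref{eq:pathwise}.

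\begin{remark}
  The minimal fixed point cannot always serve as $v$. Let $\X=\R$, $\Z=\R^2$, $\phi(w,x,d)=(w,x+d)$ and $f=\mathbf{1}_B$ for a Borel set $B$. Nonnegative concave functions on $\R$ are constant, so $A^\infty f(w,x)=\sup_y\mathbf{1}_B(w,y)$. This need not be Borel.
\end{remark}

We therefore look for a larger fixed point with the same value at $z_0$.

\begin{lemma}\label{le:borelFP}
  Let $(\phi,f)$ be a Borel pair and let $b:\Z\to\Rb$ be Borel with $A^\infty f\leq b$. Then $A$ has a Borel fixed point $v$ with $f\leq v\leq b$.
\end{lemma}

\begin{proof}
  We use the First Reflection Theorem \cite[Theorem~35.10]{Kechris} in its form for analytic sets. Let $\Phi$ be a collection of subsets of a standard Borel space $Y$ such that $\{w:\ R_w\in\Phi\}$ is coanalytic for every Polish space $W$ and every analytic $R\subseteq W\times Y$, where $R_w$ denotes the section. Then each analytic member of $\Phi$ is contained in a Borel member of $\Phi$.

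  Take $Y=\Z\times\Q$. For $S\subseteq Y$, put $g_S(z)=\sup\{q:\ (z,q)\in S\}$, and let $\Phi=\{S:\ A^\infty g_S\leq b\}$. If $R\subseteq W\times Y$ is analytic, then so is
  \begin{equation}\label{eq:analytic}
    \{(w,z,q):\ A^\infty g_{R_w}(z)>q\}.
  \end{equation}
  Indeed, the inequality holds if and only if there are a finite martingale tree and rationals $q_i$ such that $(w,z_i,q_i)\in R$ for all $i$ and $\sum p_iq_i>q$. Here $p_i>0$ is the probability of the $i$th leaf and $z_i$ is the state reached there from $z$. There are countably many shapes of trees. For each shape, the increments and weights range over a Borel set, and $p_i,z_i$ are Borel functions of these parameters and of $z$. Thus \eqref{eq:analytic} is a countable union of projections of analytic sets. Since $R_w\notin\Phi$ if and only if $A^\infty g_{R_w}(z)>q>b(z)$ for some $(z,q)$, the reflection theorem applies to $\Phi$.

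  Set $f_0=f$ and suppose that $f_j$ is Borel with $A^\infty f_j\leq b$. The set $S=\{(z,q):\ q<A^\infty f_j(z)\}$ is analytic, as a special case of~\eqref{eq:analytic}, and it belongs to $\Phi$ because $g_S=A^\infty f_j$ is a fixed point. Let $S'\supseteq S$ be a Borel member of $\Phi$ and set $f_{j+1}=g_{S'}$. This function is Borel and satisfies $A^\infty f_j\leq f_{j+1}\leq A^\infty f_{j+1}\leq b$. The increasing limit $v=\lim f_j$ is Borel, lies between $f$ and $b$, and satisfies $Av=\lim Af_j\leq\lim f_{j+1}=v$.
\end{proof}

It remains to select the supergradient. Recall that $g$ is upper semianalytic if all the sets $\{g>c\}$ are analytic, and lower semianalytic if $-g$ is upper semianalytic.

\begin{lemma}\label{le:selection}
  Let $W$ be a standard Borel space and let $g:W\times\X\to[-\infty,\infty)$ be upper semianalytic. If each $g(w,\cdot)$ is dominated by an element of $\X^*$, there is a Borel map $\xi:W\to\X^*$ with $g(w,\cdot)\leq\xi(w)$ for all $w$.
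\end{lemma}

\begin{proof}
  For $m\geq1$, define the lower semianalytic function
  \[
    p_m(w,x)=\inf\Big\{m\Big|x+\sum_i\lambda_id_i\Big|-\sum_i\lambda_ig(w,d_i)\Big\},
  \]
  where the infimum is over all finite, possibly empty families of $\lambda_i>0$ and $d_i\in\X$. The coanalytic set $W_m=\{w:\ p_m(w,0)\geq0\}$ contains $w$ if $g(w,\cdot)$ is dominated by a functional of norm at most $m$. Hence these sets cover $W$, and by Novikov's separation theorem \cite[Theorem~28.5]{Kechris} they have Borel subsets which still cover $W$. We may thus assume that $W=W_m$ and write $p=p_m$. Then $p(w,\cdot)$ is sublinear, $|p(w,x)|\leq m|x|$ and $p(w,-d)\leq-g(w,d)$. It suffices to find a Borel family of linear functionals $\xi(w)\leq p(w,\cdot)$.

  Let $e_1,e_2,\dots$ be a linearly independent (possibly finite) sequence with dense span. Suppose that $\xi$ has been constructed on $\X_j=\spn\{e_1,\dots,e_j\}$, where $\X_0=\{0\}$. As in the proof of the Hahn--Banach theorem, the functions
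  \begin{align*}
    \alpha(w)&=\sup_{x\in\X_j}\big[\br{\xi(w),x}-p(w,x-e_{j+1})\big],\\
    \beta(w)&=\inf_{x\in\X_j}\big[p(w,x+e_{j+1})-\br{\xi(w),x}\big]
  \end{align*}
  are finite with $\alpha\leq\beta$, and any value $\br{\xi(w),e_{j+1}}\in[\alpha(w),\beta(w)]$ preserves the domination by $p$. Here $\alpha$ is upper and $\beta$ is lower semianalytic, so a Borel function can be inserted between them \cite[Lemma~1]{Clerico}. Namely, Lusin's separation theorem gives Borel sets with $\{\alpha>q\}\subseteq G_q\subseteq\{\beta\geq q\}$ for $q\in\Q$, and we take $\sup\{q:\ w\in G_q\}$. This defines $\xi(w)$ on $\bigcup_j\X_j$. Since $\xi(w)$ and $p(w,\cdot)$ are $m$-Lipschitz, the continuous extension to $\X$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:borel}]
  Theorem~\ref{th:main} shows that (i) and (ii) are equivalent. Given (iii), we obtain (i) by taking expectations in the pathwise inequality. Given (i), we apply Lemma~\ref{le:borelFP} with $b(z_0)=a$ and $b=\infty$ elsewhere. By Theorem~\ref{th:main}, the function $g(z,d)=v(\phi(z,d))-v(z)$ satisfies the hypothesis of Lemma~\ref{le:selection} on $W=\{v<\infty\}$. This yields $\xi$ on $W$, and we set $\xi=0$ on the complement.
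\end{proof}

\section{Restricted Classes of Martingales}\label{se:restricted}

We now admit the value $-\infty$ as a penalty for paths that violate a constraint. Fix a closed convex set $C\subseteq\X$ with $0\in C$, and write $\cone D$ for the set of finite nonnegative linear combinations of elements of $D$. A Borel pair $(\phi,f)$ \emph{has constraint $C$} if the sets
\[
  D_z=\{d\in\X:\ f(\phi(z,d))>-\infty\}
\]
are empty when $f(z)=-\infty$ and satisfy $D_z\subseteq C\subseteq\cone D_z$ otherwise. The basic case is $D_z=C$, which describes an inequality for martingales with increments in~$C$. We set
\[
  \bL=\spn\big(C\cap(-C)\big)=\{x\in\X:\ \pm\eps x\in C\text{ for some }\eps>0\}.
\]

\begin{theorem}\label{th:constraint}
  The following are equivalent:
  \begin{enumerate}
    \item $Vf=A^\infty f$ for every Borel pair with constraint $C$.
    \item Both of the following conditions hold.
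    \begin{enumerate}
      \item $C\setminus\bL$ contains the closed convex hull of each of its compact subsets.
      \item There is no continuous linear map $Q:\X\to\R^\N$ with $Q(\bL)=\ell^\infty$.
    \end{enumerate}
  \end{enumerate}
  In that case, we also have $V_Tf=A^Tf$ for all $T$.
\end{theorem}

Here $\R^\N$ carries the product topology, so that $Q$ is just a sequence in $\X^*$. A stronger condition is needed for pathwise proofs.

\begin{theorem}\label{th:constraintPath}
  The following are equivalent:
  \begin{enumerate}
    \item For every Borel pair with constraint $C$ and all $z_0\in\Z$ and $a\in\R$ with $Vf(z_0)\leq a$, there are $v$ and $\xi$ as in Theorem~\ref{th:borel}\textup{(iii)}.
    \item $\cone C$ is a closed linear subspace of $\X$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  In both theorems, the proof of sufficiency uses the constraint at one state at a time, so $C$ may depend on $z$ in an arbitrary way. The proof of necessity uses only pairs with $D_z=C$.
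\end{remark}

Let $U=C\cap(-C)\cap\{|x|\leq1\}$. This set is closed, bounded, convex and symmetric, and $\bL=\bigcup_m mU$. Its Minkowski functional $\|\cdot\|$ therefore makes $\bL$ a Banach space, possibly nonseparable, which embeds continuously into $\X$. We denote its dual by $\bL^*$; compactness will always refer to the topology of $\X$. Let
\[
  \Xi=\{\xi\in\X^*:\ |\xi|\leq1\text{ on }U\}.
\]
As $U$ is closed, $\|x\|=\sup_{\xi\in\Xi}\br{\xi,x}$ on $\bL$. By the bipolar theorem, $\Xi$ is thus dense in the unit ball of $\bL^*$ for pointwise convergence on $\bL$.

\begin{lemma}\label{le:zonoid}
  Let $\mu$ be a centered law on $C$ and let $K_\mu$ be the closure in $\X$ of
  \[
    \Big\{\int\theta(x)\,x\,\mu(dx):\ \theta:\X\to[-1,1]\text{ Borel}\Big\}.
  \]
  Then $K_\mu$ is compact, convex, symmetric and contained in a multiple of $U$, and
  \begin{equation}\label{eq:L1}
    \max_{K_\mu}|\xi|=\|\xi\|_{L^1(\mu)},\quad\xi\in\X^*.
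  \end{equation}
  In particular, all atoms of $\mu$ lie in $\bL$. Moreover, condition \textup{(a)} holds if and only if every centered law on $C$ is carried by $\bL$.
\end{lemma}

\begin{proof}
  Compactness follows by approximating the identity in $L^1(\mu;\X)$ by simple functions, and~\eqref{eq:L1} by taking for $\theta$ the sign of $\xi$. If $y=\int\theta x\,d\mu$, then $\pm y/2=\int\frac{1\pm\theta}{2}\,x\,d\mu\in C$, because $C$ is closed, convex and contains the origin. Hence $K_\mu\subseteq mU$ for $m=2\vee\int|x|\,d\mu$.

  If $\mu(C\setminus\bL)>0$, there is a compact set $K\subseteq C\setminus\bL$ with $\mu(K)>0$. The point $\mu(K)^{-1}\int_Kx\,d\mu$ lies in $\bL$ and in the closed convex hull of $K$, so (a) fails. Conversely, if (a) fails, some $y\in\bL$ is the barycenter of a law $\kappa$ on a compact subset of $C\setminus\bL$. For small $\eps>0$, the measure $(\eps\kappa+\delta_{-\eps y})/(1+\eps)$ is a centered law on $C$ which is not carried by $\bL$.
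\end{proof}

Supergradients always exist in $\bL^*$.

\begin{lemma}\label{le:gradientL}
  Let $(\phi,f)$ have constraint $C$ and let $v\geq f$ be any function. If $f(z)>-\infty$ and $Av(z)<\infty$, there is $\ell\in\bL^*$ with $v(\phi(z,\cdot))\leq Av(z)+\ell$ on~$\bL$.
\end{lemma}

\begin{proof}
  Let $h=v(\phi(z,\cdot))^\sharp$ and $h_0=f(\phi(z,\cdot))^\sharp\leq h$. By~\eqref{eq:envelope}, the sets $B_m=\{d:\ h_0(d/m)>-m\}$ are analytic in $\X$, so their traces on $\bL$ are universally measurable in $(\bL,\|\cdot\|)$. As $0\in D_z$ and the concave function $h_0$ exceeds $-\infty$ on $\conv D_z$, these sets cover $\cone D_z\supseteq\bL$. It remains to apply Lemma~\ref{le:supergradient} to the restriction of $h$ to the Banach space $\bL$.
\end{proof}

The main issue is whether such a functional has mean zero under a centered law; a priori, it need not even be measurable. Call a sequence in a normed space an $\ell^1$-sequence if it is equivalent to the unit vector basis of $\ell^1$. We need two classical results.
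\begin{itemize}
  \item Let $K$ be a compact metric space. If a bounded subset of $C(K)$ contains no $\ell^1$-sequence, every function in its pointwise closure is the pointwise limit of a sequence from that set. This combines Rosenthal's theorem~\cite{Rosenthal} with that of Bourgain, Fremlin and Talagrand \cite[Theorem~3F]{BFT}.
  \item Let $\mu$ be a probability measure. A bounded subset of $L^1(\mu)$ which contains no $\ell^1$-sequence is uniformly integrable. This is due to Kadec and Pe{\l}czy\'nski; see \cite[Theorem~5.2.9]{AK}.
\end{itemize}

\begin{lemma}\label{le:barycentric}
  Let \textup{(a)} and \textup{(b)} hold and let $\mu$ be a centered law on $C$. Then every $\ell\in\bL^*$ is $\mu$-integrable with $\mu[\ell]=0$.
\end{lemma}

\begin{proof}
  Let $\mathcal{K}$ be the family of compact, convex, symmetric sets which are contained in a multiple of $U$. We first claim that for $K\in\mathcal{K}$, the bounded set $\Xi|_K\subseteq C(K)$ contains no $\ell^1$-sequence. Otherwise, there are $\xi_n\in\Xi$ and $\delta>0$ such that
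  \[
    \max_K\sum_n c_n\xi_n\geq\delta\sum_n|c_n|
  \]
  for all finitely supported $(c_n)$. Let $Q=(\xi_n)$. The inequality shows that no point of $[-\delta,\delta]^\N$ can be strictly separated from the compact convex set $Q(K)\subseteq\R^\N$. Thus $Q(K)\supseteq[-\delta,\delta]^\N$. As also $Q(U)\subseteq[-1,1]^\N$, we have $Q(\bL)=\ell^\infty$, contradicting~(b).

  The claim for $K=K_\mu$, together with~\eqref{eq:L1}, shows that $\Xi$ is bounded in $L^1(\mu)$ and has no $\ell^1$-sequence there. Hence $\Xi$ is uniformly integrable.

  By (a), we have $\mu(mU)\to1$. Taking closed symmetric convex hulls of compact subsets of $mU$, we find $K_j\in\mathcal{K}$ with $\mu(K_j)\to1$. We may assume that $\ell$ has norm at most one, so that it lies in the pointwise closure of $\Xi$. By the claim, $\ell$ is on each $K_j$ the pointwise limit of a sequence from $\Xi$. It follows that $\ell$ is $\mu$-measurable and is the limit in $\mu$-probability of a sequence from $\Xi$. By uniform integrability, that sequence converges in $L^1(\mu)$, and all its members have mean zero.
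\end{proof}

For the necessity parts, we associate a \emph{one-step pair} with any Borel function $g:C\to\R$. Let $\Z=C\cup\{\Delta\}$, with $f=g$ on $C$ and $f(\Delta)=-\infty$. Set $\phi(z,d)=\Delta$ if $z=\Delta$ or $d\notin C$; in the remaining cases, set $\phi(0,d)=d$ and $\phi(z,d)=z$ for $z\neq0$. This pair has constraint $C$. If $z_0=0$ and the increments lie in $C$, then $Z_T$ is the first nonzero increment up to time $T$, or zero if there is none. By optional stopping, $Z_T$ is centered. Therefore,
\begin{equation}\label{eq:oneStepPair}
  A^\infty f(0)=\sup_{\nu}\nu[g],\qquad Vf(0)=\sup_\mu\mu[g],
\end{equation}
where $\mu$ ranges over the centered laws on $C$ and $\nu$ over those with finite support.

\begin{proof}[Proof of Theorem~\ref{th:constraint}]
  Let (ii) hold. By Lemma~\ref{le:induction}, it suffices to check the Jensen property of $A^sf(\phi(z,\cdot))$. The set $\{f=-\infty\}$ cannot be left, so $A^sf=-\infty$ there. Thus, if $\mu$ is centered and $\psi\in L^1(\mu)$ satisfies $\psi\leq A^sf(\phi(z,\cdot))$ almost surely, then $\mu(D_z)=1$; in particular, $f(z)>-\infty$ and $\mu$ is a law on $C$. By (a), it is carried by $\bL$. We may assume that $A^{s+1}f(z)<\infty$, and then Lemmas~\ref{le:gradientL} and~\ref{le:barycentric} give
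  \[
    \mu[\psi]\leq A^{s+1}f(z)+\mu[\ell]=A^{s+1}f(z).
  \]

  If (a) fails, take the one-step pair for $g=\mathbf{1}_{C\setminus\bL}$. Lemma~\ref{le:zonoid} and~\eqref{eq:oneStepPair} show that $A^\infty f(0)=0<Vf(0)$.

  Suppose that (b) fails for $Q=(\xi_n)$. The map $Q:\bL\to\ell^\infty$ is bounded by the uniform boundedness principle, hence open. After rescaling $Q$, we have $Q(U/2)\supseteq[-1,1]^\N$. Equip $\Omega=\{0,1\}^\N$ with the fair coin-tossing measure, let $G_1,G_2,\dots$ enumerate its clopen subsets of measure $1/2$, and define the continuous map
  \[
    \sigma:\Omega\to\{-1,1\}^\N,\quad\sigma_n=2\cdot\mathbf{1}_{G_n}-1.
  \]
  The Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris} yields a random variable $Y$ with values in $U/2$ such that $QY=\sigma$. Since $E[\sigma_n]=0$, we also have $Q(Y-E[Y])=\sigma$. Hence, the law $\mu$ of $Y-E[Y]$ is centered and carried by the closed set $F=U\cap Q^{-1}(\sigma(\Omega))$. Define a Borel function on $C$ by
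  \[
    g(d)=\begin{cases}
      1&\text{if }d\in F,\\
      -\sup_n|\br{\xi_n,d}|&\text{if }d\in\bL\setminus F,\\
      0&\text{if }d\notin\bL.
    \end{cases}
  \]
  Let $\nu$ be a finitely supported centered law on $C$; its atoms lie in $\bL$. Every finite subset of $\Omega$ is contained in some $G_n$, so there is $n$ such that $\xi_n=1$ on $F\cap\supp\nu$. Then $g\leq\xi_n$ on $\supp\nu$, and $\nu[g]\leq\nu[\xi_n]=0$. As $\mu[g]=1$, the one-step pair for $g$ satisfies $A^\infty f(0)=0$ and $Vf(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:constraintPath}]
  Let (ii) hold. Then $\bL=\cone C$ is closed, the two norms on $\bL$ are equivalent, and every $\ell\in\bL^*$ extends to an element of $\X^*$. Let $b=-\infty$ on $\{f=-\infty\}$; off that set, let $b=a$ at $z_0$ and $b=\infty$ elsewhere. Since $A^\infty f\leq Vf\leq b$, Lemma~\ref{le:borelFP} gives a Borel fixed point $v$ with $f\leq v\leq b$. Outside $D_z\subseteq\bL$ we have $v(\phi(z,\cdot))=-\infty$, so Lemma~\ref{le:gradientL} yields~\eqref{eq:gradient} at every $z$ with $v(z)\in\R$. Lemma~\ref{le:selection} provides a Borel choice of $\xi$ on that set, and $\xi=0$ works on the complement.

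  Conversely, suppose first that there is $y\in C\setminus\bL$, and let $I=\{sy:\ 0<s\leq1\}$. No centered law $\mu$ on $C$ charges $I$, since $\int_Ix\,d\mu\in\bL$ by Lemma~\ref{le:zonoid}. The one-step pair for $g=\mathbf{1}_I$ thus has $Vf(0)=0$. Now (i) would give $1\leq s\br{\xi(0),y}$ for all $s\in(0,1]$, which is impossible.

  In the remaining case, $\cone C=\bL$ is not closed. By the closed range theorem, the restriction map $\X^*\to\bL^*$ does not have closed range. Choose $\xi_n\in\X^*$ converging in $\bL^*$ to a functional $\ell$ outside that range. Then $g=\ell|_C$ is Borel. For a centered law $\mu$ on $C$, Lemma~\ref{le:zonoid} shows that $(\xi_n)$ is Cauchy in $L^1(\mu)$, whence $\mu[g]=0$. The one-step pair has $Vf(0)=0$, and (i) would give $\ell\leq\xi(0)$ on $U$. By symmetry, $\ell=\xi(0)$ on $\bL$, a contradiction.
\end{proof}

\section{Examples}\label{se:examples}

\subsection{Constraints on the Increments}

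Condition (a) is void if $C$ is symmetric. Condition (b) holds if $(\bL,\|\cdot\|)$ is separable, because a map $Q$ as in (b) is bounded from $\bL$ to $\ell^\infty$.

\emph{Transforms and subordination.} Both theorems of Section~\ref{se:restricted} apply to $C=\X$; that is, whenever $\cone D_z=\X$. This covers increments bounded by one. For $\X=\Y\times\Y$ with a separable Banach space $\Y$, it also covers $\pm1$-transforms, $D_z=\{d_2=\pm d_1\}$, and differential subordination, $D_z=\{|d_2|\leq|d_1|\}$. Every Borel inequality for these classes therefore has a Borel pathwise proof with the optimal constant.

\emph{Ellipsoids and cubes.} In $\X=\ell^2$, consider the compact sets
\[
  C_1=\Big\{x:\ \sum_n4^nx_n^2\leq1\Big\},\qquad C_2=\{x:\ |x_n|\leq2^{-n}\text{ for all }n\}.
\]
For $C_1$, the space $\bL$ is a separable Hilbert space which is not closed in $\X$. The fixed point theorem holds, but some valid inequalities have no pathwise proof. For $C_2$, the map $Qx=(2^nx_n)$ violates (b), and the fixed point theorem fails. The same obstruction arises for nonnegative $\ell^2$-valued martingales starting at $(2^{-n})$, as their first increment is confined to a set $C$ with $C\cap(-C)=C_2$.

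\emph{Condition (a) does not follow from (b).} Let $C=\{x\in\ell^2:\ \sum_n4^n(x_n^-)^2\leq2\}$. Then $\bL$ is the same as for $C_1$, so (b) holds. Let $G_n$ be independent events with $P(G_n)=1/n$. The random vector with coordinates $2^{-n}(\mathbf{1}_{G_n}-1/n)$ is centered and takes values in $C$. By the Borel--Cantelli lemma it lies a.s.\ outside $\bL$, so (a) fails.

\subsection{An Inequality Without a Fixed Point Principle}

One might hope to treat arbitrary constraints by changing the operator. If $Vf$ were the smallest fixed point above $f$ of some operator not depending on $f$, then $V(Vf)=Vf$. The next example rules this out.

\begin{proposition}\label{pr:noFP}
  In every infinite-dimensional Banach space, there are a countable set $\Z$, a Borel map $\phi$ and a function $f:\Z\to[-\infty,1]$ such that $V(Vf)\neq Vf$.
\end{proposition}

\begin{proof}
  Let $e_1,e_2,\dots$ be a normalized basic sequence and $e_0=-\sum_{n\geq1}2^{-n}e_n$. A law $\mu$ on $\{0,e_0,e_1,\dots\}$ is centered if and only if $\mu\{e_n\}=2^{-n}\mu\{e_0\}$ for all $n$. Let $\Z=\{*,\Delta,0,1,2,\dots\}$. For $d\neq0$ and $n\geq0$, set
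  \[
    \phi(*,e_n)=n,\quad\phi(n,d)=(n-1)^+,\quad\phi(\Delta,d)=\Delta,
  \]
  and $\phi(*,d)=\Delta$ if $d$ is none of the $e_n$. Let $f(*)=0$, $f(\Delta)=-\infty$, $f(0)=1$ and $f(n)=-4^n$ for $n\geq1$. Any $n$ nonzero increments lead from the state $n$ to the state $0$, so $Vf(n)=1$. The centered law on $\{e_0,e_1,\dots\}$ then shows that $V(Vf)(*)=1$.

  On the other hand, let $z_0=*$ and let $M$ be a martingale with $E[f(Z_T)]>-\infty$. Its first nonzero increment up to time $T$ (zero if there is none) has a centered law $\mu$ on $\{0,e_0,e_1,\dots\}$, and
  \[
    \infty>E[f(Z_T)^-]\geq\mu\{e_0\}\sum_{n>T}2^{-n}4^{n-T}.
  \]
  Hence $\mu=\delta_0$ and $Z_T=*$, which shows that $Vf(*)=0$.
\end{proof}

\begin{remark}
  The centered law $\mu$ on $\{e_0,e_1,\dots\}$ also shows why the method of~\cite{BN} is confined to finite dimension. The $e_n$ are linearly independent, so this set carries no finitely supported centered law and Tchakaloff's theorem fails. Moreover, there is a discontinuous linear functional $g$ with $g(e_n)=1$ for all $n\geq0$. It is $\mu$-integrable with $\mu[g]=1>0=g^\sharp(0)$. In Theorem~\ref{th:main}, it would thus not suffice to assume measurability under the law of the given martingale.
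\end{remark}

\section{The Optimal Bound in Tchakaloff's Theorem for Martingales}\label{se:tchakaloff}

In finite dimension, the passage to simple martingales is exact, and we can determine how many paths it requires. We write $X_0,\dots,X_T$ for the coordinates on $(\R^n)^{T+1}$.

\begin{theorem}\label{th:tchakaloff}
  Let $k,n,T\geq1$ and let $\mu$ be the law of an $\R^n$-valued martingale $M_0,\dots,M_T$ with $M_0=x_0$. Let $\Gamma$ be a set of paths with $\mu(\Gamma)=1$ and let $f:(\R^n)^{T+1}\to\R^k$ be $\mu$-integrable. There is a martingale law $\nu$ starting at $x_0$ such that $\nu[f]=\mu[f]$, $\supp\nu\subseteq\Gamma$ and
  \[
    \#\supp\nu\leq(n+k+1)(n+1)^{T-1}.
  \]
  If $f$ is continuous and $\Gamma$ is the whole space, the bound improves to $(n+k)(n+1)^{T-1}$. Both bounds are optimal for all $k,n,T$.
\end{theorem}

\begin{proof}
  By \cite[Theorem~5.1]{BN}, which is the first assertion with the bound $(n+k+1)^T$, we may assume that $\mu$ has finite support contained in $\Gamma$. Call a law $\rho$ \emph{elementary} if it is carried by at most $(n+1)^{T-1}$ paths of $\Gamma$ and, under $\rho$, we have $X_0=x_0$, the variable $X_1$ is constant and $X_1,\dots,X_T$ is a martingale. Let
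  \[
    S=\{(\rho[X_1],\rho[f]):\ \rho\text{ is elementary}\}\subseteq\R^{n+k}.
  \]

  The laws on a finite subset of $\R^n$ with a given barycenter form a polytope whose vertices have at most $n+1$ atoms. At each node of the tree of $\mu$ at a time $1\leq t<T$, write the transition law as a mixture of such vertices, and draw one of them at random, independently for different nodes. Also draw $X_1$ independently according to its law. The outcome is an elementary law. Its average is $\mu$, because a path visits each node at most once. Thus $(x_0,\mu[f])\in\conv S$.

  By Carath\'eodory's theorem, there is a mixture $\nu$ of at most $n+k+1$ elementary laws with $\nu[X_1]=x_0$ and $\nu[f]=\mu[f]$. For $t\geq1$, the martingale identities $\nu[\theta(X_0,\dots,X_t)(X_{t+1}-X_t)]=0$, for bounded Borel $\theta$, are linear in $\nu$ and hold for each component. Hence $\nu$ is a martingale law, and the first bound follows.

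  Let $f$ be continuous and $\Gamma$ the whole space. Replacing $X_t$ by $X_1+s(X_t-X_1)$ for $t\geq1$, where $s\in[0,1]$, preserves elementary laws. This joins each point of $S$, within $S$, to the connected set $\{(x,f(x_0,x,\dots,x)):\ x\in\R^n\}$. Therefore $S$ is connected. By Fenchel's refinement of Carath\'eodory's theorem \cite[Theorem~18]{Eggleston}, each point in the convex hull of a connected subset of $\R^{n+k}$ is a convex combination of $n+k$ of its points. This gives the second bound.

  For the optimality, choose distinct points $y_0,\dots,y_{n+k}\in\R^n$ with average $x_0$ such that $y_0,\dots,y_n$ are affinely independent. Under $\mu$, let $X_1$ be uniform on these points, and let the later increments be independent and uniform on the vertices of a nondegenerate simplex centered at the origin. Then $\Gamma=\supp\mu$ has $(n+k+1)(n+1)^{T-1}$ elements. Let $f_i=\mathbf{1}_{\{X_1=y_{n+i}\}}$ for $1\leq i\leq k$, and let $\nu$ be a martingale law on $\Gamma$ with $\nu[f]=\mu[f]$. The weights of $y_{n+1},\dots,y_{n+k}$ are prescribed. By affine independence, the martingale property determines the other weights at time one and all later transitions. Thus $\nu=\mu$.

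  For the second bound, use this example with $k-1$ in place of $k$. Extend $f_1,\dots,f_{k-1}$ continuously from the finite set $\supp\mu$, and let $f_k$ be the distance to that set. Then $\nu[f_k]=0$ forces $\supp\nu\subseteq\supp\mu$, and again $\nu=\mu$.
\end{proof}

\end{document}
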